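\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathsf{E}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\G}{\mathscr{G}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Filter stability by fractional moments]
{A short proof of the filter stability bound for slow Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Chigansky's bound on the stability index of the
nonlinear filter for a slowly switching finite state signal. It rests on a
one-step estimate for a fractional moment, and requires only that the relative
entropies of the noise densities be finite.
\end{abstract}
\maketitle

\section{Introduction and the main result}

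Let $X=(X_n)_{n\ge0}$ be a Markov chain on $\{1,\dots,d\}$, $d\ge2$, with
transition matrix $\Lambda=(\lambda_{ij})$ and initial law $\nu$. The chain is
called ergodic if all entries of $\Lambda^q$ are positive for some $q\ge1$; its
invariant law $\mu$ is then unique and positive. The observations are
$$
Y_n=\xi_n(X_n),\qquad n\ge1,
$$
where $\xi_1,\xi_2,\dots$ are i.i.d.\ random vectors in $\mathbb R^d$,
independent of $X$, and $\xi_n(i)$ has density $g_i$ with respect to a
$\sigma$-finite measure $\varphi$. The conditional law $\pi_n$ of $X_n$ given
$Y_1,\dots,Y_n$ is computed by the filter
\begin{equation}\label{filt}
\pi_n=\frac{G(Y_n)\Lambda^*\pi_{n-1}}{|G(Y_n)\Lambda^*\pi_{n-1}|},
\qquad \pi_0=\nu .
\end{equation}
Here $G(y)=\diag(g_1(y),\dots,g_d(y))$, the star denotes transposition, and
$|\cdot|$ is the sum of the absolute values of the entries of a vector or a
matrix.

Running \eqref{filt} on the same observations from another law $\bar\nu$ gives
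a sequence $\bar\pi_n$. The rate at which the wrong start is forgotten is the
\emph{stability index}
$$
\gamma=\lim_{n\to\infty}\frac1n\log|\pi_n-\bar\pi_n| .
$$
Atar and Zeitouni \cite{AZ} related $\gamma$ to Lyapunov exponents. For an
ergodic chain observed as $Y_n=h(X_n)+\sigma\eta_n$, with i.i.d.\ standard
Gaussian $\eta_n$, they proved
\begin{equation}\label{AZ}
\varlimsup_{\sigma\to0}\sigma^2\gamma\le-K,\qquad
K:=\frac12\sum_{k=1}^d\mu_k\min_{j\ne k}\big(h(k)-h(j)\big)^2 .
\end{equation}

Chigansky \cite{C} kept the noise fixed and slowed down the signal, replacing
$\Lambda$, both in the model and in the filter, by
$$
\Lambda^\eps=(1-\eps)I+\eps\Lambda,\qquad 0<\eps\le1 .
$$
This does not change $\mu$. Write $\gamma(\eps)$ for the resulting index and
put
$$
\D(g_k\|g_j)=\int g_k\log\frac{g_k}{g_j}\,d\varphi,\qquad
\D_\mu=\sum_{k=1}^d\mu_k\min_{j\ne k}\D(g_k\|g_j).
$$
This note gives a simpler proof of his theorem, in the following form.

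\begin{thm}\label{thm}
Let $X$ be ergodic and let $\D(g_k\|g_j)<\infty$ for all $k,j$. For any laws
$\nu,\bar\nu$ the limit $\gamma(\eps)\in[-\infty,0]$ exists almost surely, and
\begin{equation}\label{main}
\gamma(\eps)\le-\D_\mu+o(1),\qquad\eps\to0 .
\end{equation}
If $d=2$ and $\bar\nu\ne\nu$, then
\begin{equation}\label{two}
\gamma(\eps)=-\mu_1\D(g_1\|g_2)-\mu_2\D(g_2\|g_1)+O(\eps\log\eps^{-1}),
\qquad\eps\to0 .
\end{equation}
The remainders have deterministic bounds, independent of $\nu$ and $\bar\nu$.
\end{thm}

Two comments relate the statement and its proof to earlier work.

\medskip\noindent
{\bf 1.} In \cite{C} the densities are bounded, have a common support and
satisfy $\int g_k\log g_j\,d\varphi>-\infty$. In that case
$\D(g_k\|g_j)\le\log\sup g_k-\int g_k\log g_j\,d\varphi<\infty$, so
Theorem~\ref{thm} contains Theorem 1.1 of \cite{C}. The remainder in
\eqref{two} is stated there as $o(1)$.

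\medskip\noindent
{\bf 2.} As in \cite{C}, the starting point is the reduction of \cite{AZ} to
two growth rates: that of the unnormalized filter and that of an exterior
product. In \cite{C} the first is found from a Furstenberg--Khasminskii
formula. This requires an invariant measure for the pair $(X,\pi)$, its
uniqueness (deduced from an earlier stability theorem) and its concentration as
$\eps\to0$. The second is bounded by comparison with a frozen chain on long
blocks of time, followed by a uniform integrability argument.

Here each rate is read off from a single step of the recursion. For the first,
it is enough to follow the coordinate occupied by the signal. This is a
pathwise form of the classical entropy inequality $H(Y)\le H(X)+H(Y|X)$, which
was applied to slow chains in \cite{C2,PQ}. For the second, the entries are
raised to a small power $s$, which produces a supermartingale. Taking
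fractional moments by means of $(\sum x_i)^s\le\sum x_i^s$ is a well known
device in coding theory \cite{G} and in localization theory \cite{AM}; the
contribution of this note is its application to the exterior product. The exact
formula \eqref{det} for $d=2$ is, up to normalization, the one in \cite{C}.

\begin{exmp}
The argument also gives non-asymptotic bounds. For the Gaussian observations
above, all $\eps\in(0,1]$ and all $s\in(0,1/2]$, it yields (see
Section~\ref{sec-ex})
\begin{equation}\label{gauss}
\gamma(\eps)\le-(1-2s)\frac{K}{\sigma^2}+\frac{2d\eps^s}{s}+2H(\eps),
\end{equation}
where $H(\eps)\le\log d$ is the entropy rate of the slow chain. Taking $\eps=1$
and $s=\sigma\to0$ recovers \eqref{AZ}. Thus one inequality accounts for both
the low noise and the slow switching limits.
\end{exmp}

\section{The proof of Theorem \ref{thm}}

Fix $\eps\in(0,1]$. From now on $X,Y,\pi,\bar\pi$ refer to the slow model,
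$p_{ij}$ are the entries of $\Lambda^\eps$, and relations between random
variables hold almost surely. Let $\G_n$ be generated by $\xi_1,\dots,\xi_n$
and the \emph{whole} path of $X$. Given $\G_{n-1}$, the observation $Y_n$ has
density $g_{X_n}$. Since the relative entropies are finite, the measures
$g_i\,d\varphi$ are equivalent, so the likelihood ratios
$L_n(i)=g_i(Y_n)/g_{X_n}(Y_n)$ satisfy
\begin{equation}\label{L}
0<L_n(i)<\infty,\qquad L_n(X_n)=1,\qquad \E\big(L_n(i)\,|\,\G_{n-1}\big)=1 .
\end{equation}

Put $A_n=\diag(L_n(1),\dots,L_n(d))\,\Lambda^{\eps*}$ and
$$
\rho_n=A_n\cdots A_1\nu,\qquad
\bar\rho_n=A_n\cdots A_1\bar\nu,\qquad
Q_n=\rho_n\bar\rho_n^*-\bar\rho_n\rho_n^* .
$$
Scalar factors cancel in \eqref{filt}, so $\pi_n=\rho_n/|\rho_n|$ and
$\bar\pi_n=\bar\rho_n/|\bar\rho_n|$. With $\delta_n=\pi_n-\bar\pi_n$, the
matrix $Q_n/(|\rho_n||\bar\rho_n|)$ equals
$\delta_n\bar\pi_n^*-\bar\pi_n\delta_n^*$, and its row sums are the entries of
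$\delta_n$. Its norm therefore lies between $|\delta_n|$ and $2|\delta_n|$.
This gives the formula of \cite{AZ},
\begin{equation}\label{gamma}
\gamma(\eps)=\lim_{n\to\infty}\frac1n\log|Q_n|
-\lim_{n\to\infty}\frac1n\log|\rho_n|
-\lim_{n\to\infty}\frac1n\log|\bar\rho_n| ,
\end{equation}
provided the three limits exist and the last two are finite.

Finiteness is part of Lemma~\ref{lem1}. Existence follows, as in \cite{AZ,C},
from Oseledec's theorem \cite[\S1]{R}: if $(B_n)$ is a stationary sequence of
square matrices with $\E\log^+|B_1|<\infty$, then almost surely
$\frac1n\log|B_n\cdots B_1v|$ converges in $[-\infty,\infty)$ for every vector
$v$. Since $\E|A_1|=d$ and $Q_n=A_nQ_{n-1}A_n^*$, we may take $B_n=A_n$ and
$B_n=A_n\otimes A_n$ when $X_0\sim\mu$. The conclusion passes to $X_0\sim\nu$,
because the law of $(X,\xi)$ then has density $\nu_{X_0}/\mu_{X_0}$ with
respect to the stationary one. Oseledec's theorem plays no other role: without
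it, the estimates below hold for the upper and lower limits.

Substituting the next two lemmas into \eqref{gamma} gives both \eqref{main} and
\eqref{two}.

\subsection{Bounds for the growth rate of $\rho_n$ and $\bar\rho_n$}
With $0\log0=0$, let
$$
H(\eps)=-\sum_{i,j}\mu_ip_{ij}\log p_{ij}.
$$
As $p_{ij}=\eps\lambda_{ij}$ for $i\ne j$ and $p_{ii}\ge1-\eps$, we have
$H(\eps)=O(\eps\log\eps^{-1})$ as $\eps\to0$.

\begin{lem}\label{lem1}
For every law $\bar\nu$, including $\bar\nu=\nu$,
$$
-H(\eps)\le\lim_{n\to\infty}\frac1n\log|\bar\rho_n|\le0 .
$$
\end{lem}

\begin{proof}
By \eqref{L},
$\E(|\bar\rho_n|\,|\,\G_{n-1})=|\Lambda^{\eps*}\bar\rho_{n-1}|=|\bar\rho_{n-1}|$.
A nonnegative martingale has bounded paths, and the upper bound follows.

Since $p_{ij}\ge\eps\lambda_{ij}$, all entries of $(\Lambda^\eps)^q$ are
positive. As $L_n(i)>0$, so are all entries of $\bar\rho_q$. Moreover,
$L_n(X_n)=1$ implies
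$\bar\rho_n(X_n)\ge p_{X_{n-1}X_n}\bar\rho_{n-1}(X_{n-1})$. Hence
$$
\frac1n\log|\bar\rho_n|\ge\frac1n\log\bar\rho_q(X_q)
+\frac1n\sum_{t=q+1}^n\log p_{X_{t-1}X_t}
\xrightarrow[n\to\infty]{}-H(\eps),
$$
because the transition $i\to j$ has asymptotic frequency $\mu_ip_{ij}$.
\end{proof}

\subsection{Asymptotic bound for the growth rate of $Q_n$}

\begin{lem}\label{lem2}
With a deterministic remainder, independent of $\nu$ and $\bar\nu$,
\begin{equation}\label{Qbound}
\lim_{n\to\infty}\frac1n\log|Q_n|\le-\D_\mu+o(1),\qquad\eps\to0 .
\end{equation}
If $d=2$ and $\bar\nu\ne\nu$, then
\begin{equation}\label{det}
\lim_{n\to\infty}\frac1n\log|Q_n|
=-\D_\mu+\log|1-\eps\lambda_{12}-\eps\lambda_{21}| .
\end{equation}
\end{lem}

\begin{proof}
The matrix $Q_n$ has zero diagonal, and
\begin{equation}\label{Q}
Q_n(i,j)=L_n(i)L_n(j)\sum_{a,b}p_{ai}\,p_{bj}\,Q_{n-1}(a,b).
\end{equation}
Given $\G_{n-1}$, on $\{X_n=k\}$ the factor $L_n(i)L_n(j)$ is distributed as
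$$
W_{kij}=\frac{g_ig_j}{g_k^2}\big(\xi_1(k)\big).
$$
For $s\in(0,1/2]$ set
$$
V_n=\sum_{i\ne j}|Q_n(i,j)|^s,\qquad
m_k(s)=\max_{i\ne j}\E W_{kij}^s,\qquad c=1+d\eps^s .
$$
The Cauchy--Schwarz inequality gives $\E W_{kij}^{1/2}\le1$, so
$0<m_k(s)\le1$. Also $\sum_ip_{ai}^s\le c$ for every $a$. Applying
$|\sum x_l|^s\le\sum|x_l|^s$ to \eqref{Q}, we get
\begin{align*}
\E(V_n\,|\,\G_{n-1})
&\le m_{X_n}(s)\sum_{a,b}|Q_{n-1}(a,b)|^s\sum_{i,j}p_{ai}^s\,p_{bj}^s\\
&\le c^2\,m_{X_n}(s)\,V_{n-1}.
\end{align*}
Thus $V_n/\prod_{t=1}^n\big(c^2m_{X_t}(s)\big)$ is a nonnegative
supermartingale and has bounded paths. Since $|Q_n|^s\le V_n$,
$\log c\le d\eps^s$, and $X$ visits $k$ with asymptotic frequency $\mu_k$,
\begin{equation}\label{key}
\lim_{n\to\infty}\frac1n\log|Q_n|
\le\sum_{k=1}^d\mu_k\frac{\log m_k(s)}{s}+\frac{2d\eps^s}{s}.
\end{equation}

For $w>0$ the quotient $(w^s-1)/s$ decreases to $\log w$ as $s\downarrow0$. By
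$\log x\le x-1$ and monotone convergence, starting from the integrable case
$s=1/2$,
$$
\frac1s\log\E W_{kij}^s\le\E\frac{W_{kij}^s-1}{s}
\xrightarrow[s\to0]{}\E\log W_{kij}=-\D(g_k\|g_i)-\D(g_k\|g_j).
$$
Relative entropies are nonnegative, and if $i\ne j$ then one of $i,j$ differs
from $k$. Therefore
$$
\varlimsup_{s\to0}\frac{\log m_k(s)}{s}\le-\min_{j\ne k}\D(g_k\|g_j).
$$
For $\eps\le e^{-4}$ take $s=(\log\eps^{-1})^{-1/2}$ in \eqref{key}. As
$\eps\to0$, both $s$ and $\eps^s/s=e^{-1/s}/s$ tend to zero, which proves
\eqref{Qbound}.

For $d=2$ we have $|Q_n|=2|Q_n(1,2)|$, and \eqref{Q} is solved by
$$
Q_n(1,2)=(\nu_1-\bar\nu_1)\,(1-\eps\lambda_{12}-\eps\lambda_{21})^n
\prod_{t=1}^nL_t(1)L_t(2).
$$
Given $X$, the variables $\log\big(L_t(1)L_t(2)\big)$ at the times when $X_t=k$
are i.i.d.\ with finite mean $-\D(g_k\|g_{3-k})$. These times have asymptotic
frequency $\mu_k$, so the strong law of large numbers gives \eqref{det}.
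\end{proof}

\section{Proof of \eqref{gauss}}\label{sec-ex}

Fix $k$ and put $\Delta_i=h(i)-h(k)$. For Gaussian observations,
$\log W_{kij}$ is normal with mean $-(\Delta_i^2+\Delta_j^2)/(2\sigma^2)$ and
variance $(\Delta_i+\Delta_j)^2/\sigma^2$. Hence
$$
\frac1s\log\E W_{kij}^s
=\frac{s(\Delta_i+\Delta_j)^2-\Delta_i^2-\Delta_j^2}{2\sigma^2}
\le-(1-2s)\frac{\Delta_i^2+\Delta_j^2}{2\sigma^2}.
$$
For $i\ne j$ we have $\Delta_i^2+\Delta_j^2\ge\min_{l\ne k}\Delta_l^2$, so the
sum in \eqref{key} is at most $-(1-2s)K/\sigma^2$. Together with \eqref{gamma}
and Lemma~\ref{lem1}, this proves \eqref{gauss}.\qed

\end{document}
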